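\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\result}[2]{\medskip\noindent{\bf (#1)} {\it #2}\medskip}

\begin{document}
\title{Quantum Frames and the General Hidden\\
Quantum Group Structure of Einstein's Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
General relativity is known to be the metric sector of a one-parameter family
of $q$-Poincar\'e gauge theories with noncommuting vierbeins. We give necessary
and sufficient conditions for an {\it arbitrary} constant exchange rule among
the vierbeins to have this property. Whenever they hold, all the
noncommutativity resides in one constant matrix, a quantum frame. The theories
with commuting spin connections are labeled by a complex Lorentz
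transformation, the known family corresponding to the boosts. Beyond these we
construct, on ordinary four-dimensional space-time, theories whose vierbein has
{\it any} number $N\ge4$ of components, and families with arbitrarily many
parameters. In them the Lorentz group itself is deformed, while the metric,
Newton's constant and the cosmological constant are ordinary numbers. Contrary
to earlier expectations, the theories are {\it not} distinguished by torsion,
nor by canonical quantization in Ashtekar's variables: for any cutoff, the
algebra of invariant polynomial operators is the undeformed one. In particular
$q$ does not regularize the canonical theory.
\end{abstract}

\noindent{\bf PACS}: 04.20, 04.60.Ds, 02.20.Uw

\noindent{\bf Keywords}: General Relativity, Quantum Groups, Canonical
Quantization

\section*{Introduction}

Einstein's equations can be written in many sets of variables. The choice is
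immaterial in the classical theory, but it may be decisive for quantization.
The description of gravity as a gauge theory of vierbeins and spin connections
\cite{uti}, and Ashtekar's canonical formalism which grew out of it \cite{ash},
are the best known examples. It is therefore of interest to know how much
freedom the gauge description really allows.

A surprising amount was uncovered by Bimonte, Musto, Stern and Vitale
\cite{bmsv}, following their work in $2+1$ dimensions \cite{bmsv3} and
Castellani's gauging of a quantum Poincar\'e group \cite{cast}. They took
vierbeins which obey
\[
e^a_\mu e^b_\nu=q^{\Delta(b)-\Delta(a)}\,e^b_\nu e^a_\mu\;,\qquad
\Delta=(-1,0,0,1)\;,
\]
and showed that the Christoffel symbols commute with all fields and satisfy
Einstein's equations for every $q$. In this family the Lorentz group is
undeformed and the metric is not a c-number. In a sequel \cite{comm} they gave
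reality conditions, and showed that measurable ratios are c-numbers if Newton's
constant is also allowed not to commute. To our knowledge three questions have
remained open since. The first is which other commutation rules conceal
Einstein's theory. The second and third are whether the theories differ in the
presence of torsion, and after quantization. Both differences are expected in
\cite{bmsv,comm}, and it is suggested in \cite{bmsv} that $q$ could regularize
quantum gravity.

In this paper we address all three. We allow any constant matrix $R$ in the
exchange rule, any bilinear form $C$ in the definition of the metric, and any
range $N$ for the internal index. We prove that the properties found in
\cite{bmsv} hold if and only if $(R,C)$ satisfies a finite list of algebraic
conditions. We find all solutions with commuting spin connections. We show that
solutions exist precisely for $N\ge4$, and for each such $N$ we give one whose
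metric is an ordinary tensor. Every solution reproduces the Einstein--Cartan
theory, torsion included. Under an orientability condition, met by the family
of \cite{bmsv} and by our examples for all $N$, the invariant operators of the
quantized theory are also the ordinary ones.

Our main tool is a constant, possibly rectangular, matrix which intertwines $R$
with the ordinary permutation. Such matrices are known to algebraists as
generators of Hopf bi-Galois objects \cite{galois}. They were constructed for
$SL(2)$ by Bichon \cite{bichon}, and for Hecke symmetries by Ph\`ung H\^o Hai
\cite{hai}. The part of section 1 which does not involve $C$ is a direct proof
of a case of Hai's result, using Gurevich's determinant \cite{gur}. Gurevich
also discovered that the rank of an $R$-matrix need not equal the dimension of
the space it acts on. The measured algebras used in section 3 come from the
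work of Banica \cite{banica} and Mrozinski \cite{mroz} on quantum automorphism
groups. That a twist can be undone in a field theory is familiar from other
settings \cite{oeckl}, although our theories with $N>4$ are not twists. What we
add is the criterion for the metric, its derivation from the requirement that
Einstein's theory be recovered, and the consequences for gravity.

Two limits of scope should be stated. Space-time is an ordinary manifold
throughout, as in \cite{bmsv}. Also, we do not construct quantum gravity; we
show that the deformed canonical problem is the same as the undeformed one.

Quantum frames are introduced in section 1, and in section 2 they are used to
characterize the tetrad theories. Section 3 contains the explicit solutions. We
recover Einstein's equations in section 4 and add sources in section 5. The
Hamiltonian formalism and its quantization occupy section 6, and section 7
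contains some final remarks.

\section{Quantum Frames and Quantum Poincar\'e Groups}

In this section we define quantum frames and determine when they exist.

All algebras are complex, associative, unital and nonzero. A matrix is called
{\it numerical} if its entries are complex numbers. For matrices with entries
in an algebra, $X\ot Y$ has entries $X^a_iY^b_j$, in this order, and we write
$X_1=X\ot1$, $X_2=1\ot X$. Inverses are two-sided. Over a noncommutative
algebra a rectangular matrix can be invertible, but a numerical matrix which is
invertible over an algebra is invertible in the usual sense.

Let $V=\CC^N$, and let $R:V\ot V\to V\ot V$ and $C:V\ot V\to\CC$ be numerical.
Let $W=\CC^4$ carry the Minkowski metric $\eta$, and let $P$ be the permutation
of $W\ot W$. On higher tensor powers $R_j$ and $P_j$ act on the factors
$j,j+1$. A subscript $0$ always marks an object of the undeformed theory. A
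{\it quantum frame} for $(R,C)$ is an invertible $N\times4$ matrix $u$ over
some algebra $U$ such that
\begin{equation}
R\,(u\ot u)=(u\ot u)\,P\;,\qquad C\,(u\ot u)=\lambda\,\eta\;,\label{frame}
\end{equation}
for an invertible $\lambda\in U$.

We call $(R,C)$ {\it admissible} if it meets four conditions. The first is
\begin{equation}
R^2=1\;,\qquad R_1R_2R_1=R_2R_1R_2\;,\label{ad1}
\end{equation}
so that the permutation group $S_n$ acts on $V^{\ot n}$. With $\alpha_n$ the
antisymmetrizing projector of this action, the second is
\begin{equation}
\alpha_5=0\;,\qquad \operatorname{rank}\alpha_4=1\;.\label{ad2}
\end{equation}
We can then write $\alpha_4=\bar\eps\,\eps$, with a vector $\bar\eps^{abcd}$
and a covector $\eps_{abcd}$ such that $\eps\,\bar\eps=1$. On $W$ we take for
$\eps_0$ the Levi-Civita symbol. Let $C^{(4)}=C^{\ot4}\pi$, where $\pi\in S_8$
puts the factors in the order $1,5,2,6,3,7,4,8$. The third condition says that
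$C$ is symmetric and has nonzero determinant with respect to $R$:
\begin{equation}
CR=C\;,\qquad C^{(4)}(\bar\eps\ot\bar\eps)\ne0\;.\label{ad3}
\end{equation}
The fourth is that, for some numerical $N\times N$ matrix $M$,
\begin{equation}
(C\ot1)R_2R_1=M\ot C\;,\qquad C\,(M\ot M)=C\;.\label{ad4}
\end{equation}

\result{A}{The pair $(R,C)$ has a quantum frame if and only if it is
admissible.}

Suppose first that a frame exists. The matrix $u^{\ot n}$ is invertible and
$R_ju^{\ot n}=u^{\ot n}P_j$. This gives (\ref{ad1}), $\alpha_5=0$ and $CR=C$.
Let $\Lambda$ be the image of $\alpha_4$. Then $u^{\ot8}$ restricts to an
invertible matrix from the line $\Lambda_0\ot\Lambda_0$ to
$\Lambda\ot\Lambda$, and on this line $C^{(4)}u^{\ot8}$ is a nonzero multiple
of $\lambda^4$. Hence the numerical map $C^{(4)}:\Lambda\ot\Lambda\to\CC$ is
invertible, which completes (\ref{ad2}) and (\ref{ad3}).

Next set $\gamma=C(u\ot u)$. The first of eqs.~(\ref{frame}) by itself implies
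\begin{equation}
\big[(C\ot1)R_2R_1\,u^{\ot3}\big]^a_{ijk}=\gamma_{jk}\,u^a_i\;.\label{pass}
\end{equation}
For $\gamma=\lambda\eta$ the right hand side equals $(M\ot C)u^{\ot3}$, with
$M=\lambda u\lambda^{-1}u^{-1}$. Cancelling $u^{\ot3}$ we obtain the first of
eqs.~(\ref{ad4}), which also shows that $M$ is numerical. Thus
\begin{equation}
\lambda\,u=M\,u\,\lambda\;.\label{lam}
\end{equation}
Conjugating $C(u\ot u)=\lambda\eta$ by $\lambda$ gives $C(M\ot M)=C$.

The converse takes four steps. Let $Z$ be the graded algebra generated by
symbols $u^a_i$ subject only to the first of eqs.~(\ref{frame}), and put
$D=\eps\,u^{\ot4}\bar\eps_0$. Since $u^{\ot4}$ intertwines the
antisymmetrizers,
\begin{equation}
\eps\,u^{\ot4}=D\,\eps_0\;,\qquad u^{\ot4}\,\bar\eps_0=\bar\eps\,D\;.
\label{det}
\end{equation}

{\it Step 1: $D$ can be moved past $u$.} The cycle $R_4R_3R_2R_1$ conjugates
$1\ot\alpha_4$ into $\alpha_4\ot1$. It therefore sends $x\ot\bar\eps$ to
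$\bar\eps\ot M'x$, for an invertible numerical $M'$. Applying it to
$u^{\ot5}(1\ot\bar\eps_0)$ we get
\begin{equation}
D\,u=M'\,u\,D\;.\label{Du}
\end{equation}
In $S_6$, carrying two factors past the other four commutes with exchanging
those two. Hence $M'\ot M'$ commutes with $R$, and $u\mapsto M'u$ is an
automorphism of $Z$, which rescales $D$. So the powers of $D$ form a set of Ore
denominators, and $Z[D^{-1}]$ is nonzero unless $D$ is nilpotent.

{\it Step 2: $D$ is not nilpotent.} By the definition of $Z$, any
$S_n$-equivariant map $T:W^{\ot n}\to V^{\ot n}$ defines a linear functional
$u^{\ot n}\mapsto T$ on the part of degree $n$. Take $n=4k$. Each of the
vectors $\bar\eps^{\,\ot k}$ and $\bar\eps_0^{\,\ot k}$ generates a nonzero
quotient of the representation of $S_{4k}$ induced from the sign of $(S_4)^k$.
By Young's rule \cite{weyl}, this representation contains once the rectangular
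diagram with four rows and $k$ columns, and otherwise only diagrams with more
than four rows. The latter are excluded by $\alpha_5=0$. The two quotients are
therefore the same, and some equivariant $T$ sends $\bar\eps_0^{\,\ot k}$ to
$\bar\eps^{\,\ot k}$. Its functional takes the value $1$ on
$D^k=\eps^{\ot k}u^{\ot4k}\bar\eps_0^{\,\ot k}$.

{\it Step 3: $u$ is invertible in $Z[D^{-1}]$.} From (\ref{det}),
\[
\big(\bar\eps_0^{\,ijkn}\eps_{abcd}\,u^a_iu^b_ju^c_k\big)\,u^d_l
=\tfrac14D\,\delta^n_l\;,\qquad
u^a_i\,\big(\eps_{bcde}\,u^b_ju^c_ku^d_l\,\bar\eps_0^{\,ijkl}\big)=Y^a_e\,D\;,
\]
where $Y=(1\ot\eps)(\bar\eps\ot1)$. It suffices to show that $Y$ is invertible.
Put $\beta=1\ot\alpha_4$. The usual recursion for antisymmetrizers gives
\[
\beta(\alpha_4\ot1)\beta=\tfrac14\,\beta(1-3R_1)\beta\;,\qquad
0=\alpha_5=\tfrac15\,\beta(1-4R_1)\beta\;.
\]
Hence $\beta(\alpha_4\ot1)\beta=\beta/16$, that is,
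$Y\,(\eps\ot1)(1\ot\bar\eps)=1/16$.

{\it Step 4: the metric.} The matrix $\gamma=C(u\ot u)$ is symmetric, because
$CR=C$. Eqs.~(\ref{pass}) and (\ref{ad4}) give $\gamma_{jk}u=Mu\gamma_{jk}$,
and then $C(M\ot M)=C$ shows that the $\gamma_{jk}$ commute with one another.
Evaluate $C^{(4)}u^{\ot8}(\bar\eps_0\ot\bar\eps_0)$ in two ways. It is a
nonzero multiple of $\det\gamma$, and it also equals
$C^{(4)}(\bar\eps\ot\bar\eps)D^2$. By (\ref{ad3}), $\gamma$ has an inverse
$\gamma^{kl}$. From $(\det\gamma)u=M^4u\det\gamma$ we see that $M$ is
invertible, and Cramer's rule gives $\gamma^{kl}u=M^{-1}u\gamma^{kl}$. So all
the products $\gamma^{kl}\gamma_{ij}$ are central.

Now divide by a maximal two-sided ideal. The center of the resulting simple
algebra is a field of countable dimension over $\CC$, hence is $\CC$. The
products $\gamma^{kl}\gamma_{ij}$ have become numbers, not all zero. Some
$\gamma^{kl}$ is then invertible, and calling its inverse $\lambda$ we have
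$\gamma=\lambda h$, with $h$ numerical, symmetric and nondegenerate. Choose a
numerical $G$ with $G^ThG=\eta$. Then $uG$ is a frame, and (A) is proved.

We record two consequences of (\ref{frame}) and (\ref{lam}). The second frame
equation gives $u^{-1}$. Inserting it in $uu^{-1}=1$ shows that $C$ is
invertible, and we have
\begin{equation}
u^{-1}=\eta^{-1}\lambda^{-1}u^TC\;,\qquad
(u\ot u)\,\eta^{-1}=\bar C\,\lambda\;,\qquad \bar C\equiv M^{-1}C^{-1}\;.
\label{inv}
\end{equation}

The quantum Poincar\'e group of an admissible pair is given by the standard
$R$-matrix construction \cite{frt}. Its generators are an $N\times N$ matrix
$\ell$, a vector $z$ and an invertible dilatation $\zeta$, with
\begin{gather*}
R(\ell\ot\ell)=(\ell\ot\ell)R\;,\qquad C(\ell\ot\ell)=\zeta C\;,\qquad
(\ell\ot\ell)\bar C=\bar C\zeta\;,\\
z\ot z=R(z\ot z)\;,\qquad z\ot\ell=R(\ell\ot z)\;.
\end{gather*}
With $\ell$ and $\zeta$ commuting with $U$, the substitution $u\to\ell u$,
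$\lambda\to\zeta\lambda$ preserves (\ref{frame}). A frame thus carries the
quantum group on its upper index and the ordinary Lorentz group on its lower
one. Only the local, infinitesimal form of this symmetry will be needed below.

\section{The General Family of Tetrad Theories}

We now show that admissibility is exactly the condition for Einstein's geometry
to be hidden in a noncommutative tetrad formalism. We work on a coordinate
patch of a four-manifold. By a field we mean a finite sum of smooth functions
multiplied by elements of an algebra. Fields are complex unless otherwise
stated. Consider the following properties of a vierbein $e=(e^a_\mu)$,
$a=1,\dots,N$.

\begin{itemize}
\item[I.] For all points $x,y$,
\begin{equation}
e^a_\nu(y)\,e^b_\mu(x)=R^{ab}_{cd}\;e^c_\mu(x)\,e^d_\nu(y)\;.\label{ee}
\end{equation}
\item[II.] The vierbein has an inverse, which is again a field.
\item[III.] The metric $g_{\mu\nu}=C_{ab}\,e^a_\mu e^b_\nu$ is symmetric, its
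components commute with one another, and it has an inverse field $g^{\mu\nu}$.
\item[IV.] The Christoffel symbols
$\Gamma^\sigma_{\mu\nu}=\frac12g^{\sigma\rho}(\partial_\mu g_{\rho\nu}
+\partial_\nu g_{\rho\mu}-\partial_\rho g_{\mu\nu})$ commute with the
vierbein, and still do so after $e$ is multiplied by any ordinary positive
function.
\end{itemize}

Nothing is assumed about the numerical matrices $R$ and $C$. In (\ref{ee}) each
space-time index stays with its own point, as it must if the coordinates near
$x$ and $y$ can be changed independently. A rescaling preserves I--III, so the
last clause of IV is automatic when, as in \cite{bmsv}, the property holds for
all vierbeins.

For the spin connection we take a matrix of one-forms $\omega=(\omega^a{}_b)$
with
\begin{equation}
e_1\,\omega_2=R\,\omega_1R\;e_1\;,\qquad
\omega'_1\,R\,\omega_1R=R\,\omega_1R\;\omega'_1\;,\qquad
C\,\omega_1(1+R)=0\;.\label{om}
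\end{equation}
Here $\omega$ and $\omega'$ stand for any space-time components at any points.
Relations of this kind for gauge fields go back to \cite{isaev}. The last one
expresses antisymmetry.

\result{B}{A vierbein with properties I--IV exists if and only if $(R,C)$ is
admissible. For any frame $u$, any ordinary vierbein $e_0$ and any ordinary
spin connection $\omega_0$, the fields
\begin{equation}
e=u\,e_0\;,\qquad\omega=u\,\omega_0\,u^{-1}\label{dress}
\end{equation}
satisfy I--IV and (\ref{om}). Conversely, all fields satisfying I--IV and
(\ref{om}) have this form once the central quantities are given numerical
values, that is, in any simple quotient of the algebra generated by the
fields.}

We start with the converse. Fix a point $x_*$ and put $v=e(x_*)$, $f=v^{-1}e$
and $\varpi=v^{-1}\omega v$. From I and II we have $Rv_1v_2=v_1v_2P$ and
$R^2=1$. Using (\ref{ee}) first for the points $x,y$ and then for $x_*,y$,
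\[
R\,v_1f_1(x)\,e_2(y)=e_1(y)\,v_2\,P\,f_1(x)=R\,v_1\,e_2(y)\,f_1(x)\;.
\]
So the entries of $f$ commute with the vierbein at all points. Next multiply
the first of eqs.~(\ref{om}), with $e=v$, on the right by $v_2$. The two sides
become $Rv_1v_2\varpi_1P$ and $Rv_1\varpi_1v_2P$. The equation thus says that
the entries of $\varpi$ commute with those of $v$. It follows that
\begin{equation}
\omega_1\,v_1v_2=v_1v_2\,\varpi_1\;,\qquad
R\,\omega_1R\;v_1v_2=v_1v_2\,\varpi_2\;.\label{legs}
\end{equation}
The first two of eqs.~(\ref{om}) now reduce to $f_1\varpi_2=\varpi_2f_1$ and
$\varpi'_1\varpi_2=\varpi_2\varpi'_1$. Hence $f$ and $\varpi$ have central
entries.

Under $e\to\Omega e$ the Christoffel symbols change by
\[
k_\mu\delta^\sigma_\nu+k_\nu\delta^\sigma_\mu
-k_\rho\,g^{\sigma\rho}g_{\mu\nu}\;,\qquad k=d\log\Omega\;.
\]
As $k(x_*)$ is arbitrary, IV implies that all the products
$g^{\sigma\rho}g_{\mu\nu}$ at $x_*$ commute with $v$, and so are central. The
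algebra of the fields is finitely generated, and we are in the situation at the
end of Step 4. In any simple quotient $u=vG$ is a frame for some numerical $G$,
and $f$ and $\varpi$ are numerical. This gives (\ref{dress}), with
$e_0=G^{-1}f$ and $\omega_0=G^{-1}\varpi G$. Multiplied on the right by
$u\ot u$, the last of eqs.~(\ref{om}) says that $\eta\,\omega_0$ is
antisymmetric. Taking $\omega=0$ and using (A), we also see that I--IV imply
admissibility.

In the other direction, let $u$ be a frame. The fields (\ref{dress}) satisfy I
and II by (\ref{frame}), and (\ref{om}) by (\ref{legs}) with $v=u$. Moreover
\begin{equation}
g_{\mu\nu}=\lambda\,(g_0)_{\mu\nu}\;,\qquad
\Gamma^\sigma_{\mu\nu}=(\Gamma_0)^\sigma_{\mu\nu}\;,\label{metric}
\end{equation}
which gives III and IV. This proves (B). Note that the Yang--Baxter equation
and $R^2=1$ have been derived. In particular the standard $R$-matrix of
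$SO_q(3,1)$, with generic $q$, cannot occur in (\ref{ee}).

The curvature and the torsion are
\begin{equation}
{\cal R}=d\omega+\omega\wedge\omega=u\,{\cal R}_0\,u^{-1}\;,\qquad
{\cal T}=de+\omega\wedge e=u\,{\cal T}_0\;,\label{curv}
\end{equation}
and the gauge transformations are
\begin{equation}
\delta\omega=d\tau+\omega\tau-\tau\omega\;,\qquad
\delta e=d\rho+\omega\rho-\tau e\;.\label{gauge}
\end{equation}
The parameters $\tau=u\tau_0u^{-1}$ and $\rho=u\rho_0$ have the exchange
properties of $\omega$ and $e$. Since $u$ is constant, (\ref{gauge}) is an
ordinary Poincar\'e gauge transformation of $(e_0,\omega_0)$. The closure of
the transformations and the Bianchi identities follow.

To recover \cite{bmsv}, take $\eta_{14}=\eta_{41}=\eta_{22}=\eta_{33}=1$ and
two invertible elements with $\chi\xi=q\,\xi\chi$. Then
\begin{equation}
u=\operatorname{diag}(\chi\xi^{-1},\chi,\chi,\chi\xi)\;,\qquad
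C_{ab}=q^{\Delta(a)}\eta_{ab}\;,\qquad\lambda=\chi^2\label{old}
\end{equation}
is a frame for the rule quoted in the Introduction. It gives
$\omega^a{}_b=(q\xi)^{\Delta(a)-\Delta(b)}(\omega_0)^a{}_b$ and
$M=\operatorname{diag}(q^{2\Delta(a)})$, which reproduce the remaining
commutation relations of \cite{bmsv}.

\section{Explicit Theories}

In the family (\ref{old}) the components of the spin connection commute among
themselves, which is the sense in which the Lorentz group is undeformed. We
first find all theories with this property.

\result{C}{The components of all spin connections (\ref{dress}) commute with
one another if and only if $N=4$ and, in a suitable basis,
\begin{equation}
R\,(x\ot y)=L^{-1}y\ot Lx\;,\qquad C(x\ot y)=\eta(Lx,y)\;,\label{Lfam}
\end{equation}
for a complex Lorentz transformation $L$. Every such pair is admissible, with
$M=L^2$.}

Let $K$ be the algebra generated by these components, and assume it is
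commutative. The Lorentz Lie algebra generates $\Mat(4)$ as an associative
algebra, so $K$ contains the entries of $uEu^{-1}$ for every numerical $E$. By
(\ref{inv}) and (\ref{lam}), the map $E\mapsto uEu^{-1}$ is the $N^2\times16$
matrix $(u\ot u)\lambda^{-1}$, up to invertible numerical factors. The same
equations show that the entries of its inverse are linear combinations of its
own entries. It is thus invertible over the commutative algebra $K$. Hence
$N=4$, and every numerical matrix is a $K$-linear combination of the
$uEu^{-1}$.

By (\ref{legs}) the second of eqs.~(\ref{om}) holds for all the $uEu^{-1}$.
Therefore $RX_1R$ commutes with $X'_1$ for all numerical $X,X'$. Since the
automorphisms of $\Mat(4)$ are inner, $RX_1R=(LXL^{-1})_2$ for some $L$.
Together with $R^2=1$ this fixes $R$ to be (\ref{Lfam}) up to a sign. The map
$T_n=1\ot L\ot\dots\ot L^{n-1}$ intertwines the $P_j$ with the $R_j$ of
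(\ref{Lfam}), so the minus sign would violate $\alpha_5=0$. Now
\[
(C\ot1)R_2R_1(x\ot y\ot z)=C(L^{-1}y\ot L^{-1}z)\;L^2x\;.
\]
By (\ref{ad4}), $L$ preserves $C$ up to a factor, which we remove by rescaling
$L$. Then $M=L^2$. Finally $CR=C$ says that the nondegenerate form
$C(x\ot Ly)$ is symmetric, and we may take it to be $\eta$.

Conversely, for (\ref{Lfam}) the maps $T_n$ reduce (\ref{ad1})--(\ref{ad3}) to
their ordinary versions, and (\ref{ad4}) has just been computed. The second of
eqs.~(\ref{om}) says that $\omega'_1$ commutes with $(L\omega L^{-1})_2$. This
proves (C). The family of \cite{bmsv} is
$L=\operatorname{diag}(q^{\Delta(a)})$, a boost. Boosts combined with
rotations, and null rotations, give further theories.

Much more is possible if the Lorentz group is allowed to be deformed.

\result{D}{Admissible pairs exist if and only if $N\ge4$. For every $N\ge4$
there is one with noncommuting spin connections and $M=M'=1$, which has a frame
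with $\lambda=1$ and Hermitian entries. For $N=n^2$, $n\ge3$, there is a family
of such pairs with $n-2$ real parameters, each member being equivalent under
changes of basis to only finitely many others.}

For the lower bound, recall from Step 2 that $V^{\ot4k}$ contains the
representation of $S_{4k}$ with four rows of length $k$. The hook formula gives
\[
N^{4k}\ \ge\ \frac{12\,(4k)!}{k!\,(k+1)!\,(k+2)!\,(k+3)!}\;.
\]
The $4k$-th root of the right hand side tends to $4$, so $N\ge4$.

The construction generalizes the description of Minkowski vectors by
$2\times2$ matrices. Let $V$ be an algebra $\bigoplus_r\Mat(n_r)$, and let
$Q=\bigoplus_rQ_r$ be an invertible real element with
\begin{equation}
\tr Q_r^{-1}=2\quad\mbox{for each }r\;,\qquad\sum_r\tr Q_r=2\;.\label{Q}
\end{equation}
Denote the product by $m:V\ot V\to V$ and the unit by $\iota:\CC\to V$. With
$E_{ij}$ running over the matrix units of all the blocks, put
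\[
\varphi(x)=\tr(Qx)\;,\qquad \bar m(x)=\sum xE_{ij}\ot Q^{-1}E_{ji}\;.
\]
We claim that
\begin{gather}
R=(1-\bar mm)\,\big[(1-\iota\varphi)\ot(1-\iota\varphi)\big]\,(1-\bar mm)\;,
\nonumber\\
C(x\ot y)=\varphi(x)\varphi(y)-\varphi(xy)\label{new}
\end{gather}
is admissible.

Consider first $V=\Mat(2)$ and $Q=1$, and regard $V\ot V$ as a product of four
spinor spaces. Then $1-\iota\varphi$ exchanges the two spinor indices of a
vector, and $1-\bar mm$ exchanges the two middle indices. Hence $R=P$. Also
$C(x\ot x)=2\det x$. This is the undeformed theory.

In general, $\bar m$ is coassociative with counit $\varphi$, and
$\bar m(xyz)=(x\ot1)\,\bar m(y)\,(1\ot z)$. These statements follow from
$\sum xE_{ij}\ot E_{ji}=\sum E_{ij}\ot E_{ji}x$. In addition (\ref{Q}) gives
\[
m\,\bar m=2\;,\qquad\varphi\,\iota=2\;.
\]
These are the Temperley--Lieb relations \cite{banica,mroz}. Draw each factor
$V$ as a pair of strands, $m$ and $\varphi$ as the two kinds of cap, and
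$\bar m$ and $\iota$ as the two kinds of cup. The algebra and coalgebra
identities allow planar deformations of the strands, and a closed loop of
either kind has the value $2$. Any composite of tensor products of the four
maps thereby reduces to a power of $2$ times a noncrossing diagram, by steps
which do not depend on $V$ or $Q$. For $\Mat(2)$ with $Q=1$, the noncrossing
diagrams form a basis of the $SL(2)$-invariant maps between tensor powers of
$V$ \cite{weyl,banica}. Consequently every such invariant map has a counterpart
for each $(V,Q)$, and the correspondence respects sums, compositions and tensor
products.

The ordinary $P$, $\eta$, $\eps_0$ and $\bar\eps_0$ are invariant maps. The
conditions (\ref{ad1})--(\ref{ad4}), with $M=1$, are identities among them. For
the rank condition the identities are $\alpha_4=\bar\eps\eps$ and
$\eps\bar\eps=1$, and for (\ref{ad3}) one of them fixes the nonzero value of
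$C^{(4)}(\bar\eps\ot\bar\eps)$. The statement $M'=1$ is such an identity too.
All of these therefore hold for (\ref{new}). In the simple algebra of Step 4
the central element $\lambda$ is a number, and we rescale $u$ to make it $1$.

To solve (\ref{Q}), note that for nonzero $t,t'$ the matrix
\[
Q(t,t')=\begin{pmatrix}0&-t/t'\\1&t\end{pmatrix}
\]
has trace $t$, while its inverse has trace $t'$. For $N=4+k$, $k\ne4$, take
$V=\Mat(2)\oplus\CC^k$, with $Q(2-k/2,2)$ in the first block and $1/2$ in each
of the others. For $N=8$ take two blocks equal to $Q(1,2)$. For $V=\Mat(n)$,
choose $n-2$ real eigenvalues generically, and complete $Q$ with the block
$Q(t,t')$ which enforces (\ref{Q}).

In all cases $C(x\ot y)=C(Q^{-1}yQ\ot x)$. The conjugacy class of the map
$y\mapsto Q^{-1}yQ$ is thus an invariant of $C$. For $V=\Mat(n)$ it determines
the set of ratios of the eigenvalues of $Q$. Together with $\tr Q=2$ this
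leaves finitely many spectra, which proves the count of parameters. By (C) the
spin connections do not commute when $N>4$. They do not commute for our $N=4$
example either: (\ref{Lfam}) with $M=1$ has a symmetric $C$, whereas $Q(2,2)$
is not a multiple of the identity. This example is of Jordanian type; for
quantum Lorentz and Poincar\'e groups with four-component vectors see
\cite{wz}.

It remains to give the reality conditions, which we understand algebraically,
as in \cite{comm}. A real matrix is conjugate to its transpose by a real
symmetric matrix. So there is an invertible symmetric real $H\in V$ with
$HQ=Q^TH$, and we define $x^*=H^{-1}x^\dagger H$. Then $Q^*=Q$ and
$\varphi(x^*)=\overline{\varphi(x)}$. The operation which stars all tensor
factors and reverses their order commutes with $m$, $\iota$ and $\varphi$. It
also commutes with $\bar m$, which these determine. In a self-adjoint basis of
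$V$ this means
\[
\overline{R^{ab}_{cd}}=R^{ba}_{dc}\;,\qquad\overline{C_{ab}}=C_{ba}\;.
\]
Let $U$ be defined by (\ref{frame}) and $(u\ot u)\eta^{-1}=C^{-1}$, with
$\lambda=1$. It is nonzero because a frame exists, and its relations make $u$
invertible. They are preserved by the antilinear, order reversing map which
fixes each $u^a_i$. Hence $e=ue_0$ is Hermitian for real $e_0$, and $g=g_0$ is
then an ordinary Lorentzian metric. This completes the proof of (D).

None of the $N$ components of $e$ is redundant. Since $e$ is invertible, no
nonzero numerical combination of the $e^a$ vanishes.

\section{Recovering Einstein's equations}

In this section we show that every admissible pair has an action principle
which leads to Einstein's theory. Define
${\cal R}^{ab}={\cal R}^a{}_c\,\bar C^{cb}$ and
\begin{equation}
{\cal S}=\frac14\int\eps_{abcd}\;e^a\wedge e^b\wedge{\cal R}^{cd}\;.
\label{act}
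\end{equation}
This expression involves only the fields and the data $(R,C)$. To evaluate it
we use a frame. By (\ref{inv}) and (\ref{curv}),
\begin{equation}
{\cal R}^{ab}=u^a_iu^b_j\,\lambda^{-1}\,{\cal R}_0^{ij}\;,\label{Rup}
\end{equation}
and (\ref{det}) then gives
\begin{equation}
{\cal S}[e,\omega]=D\lambda^{-1}\;{\cal S}_0[e_0,\omega_0]\;,\label{SS}
\end{equation}
where ${\cal S}_0$ is the ordinary Palatini action. The prefactor is constant
and invertible. Thus ${\cal S}$ is invariant under diffeomorphisms and under
the local Lorentz transformations in (\ref{gauge}).

The variations with the exchange properties of the fields are $u\,\delta e_0$
and $u\,\delta\omega_0\,u^{-1}$. So ${\cal S}$ is stationary exactly when
${\cal S}_0$ is, namely when ${\cal T}_0=0$ and $g_0$ is Ricci flat. By
(\ref{metric}) and (\ref{curv}), these conditions say that ${\cal T}=0$ and
that $g$ satisfies the vacuum Einstein equations. Every solution of the
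ordinary theory occurs, for every admissible pair.

For (\ref{old}) the prefactor in (\ref{SS}) is a multiple of $\chi^2$.
Substituting (\ref{old}) in the action of \cite{bmsv} gives
$\chi^2{\cal S}_0$ as well, so the two actions agree up to normalization.

A cosmological term is included by adding to (\ref{act}) a multiple of
$\int\eps_{abcd}\,e^a\wedge e^b\wedge e^c\wedge e^d\,\Lambda_c$, with
$\Lambda_c=\lambda^{-1}\Lambda_{c0}$. This preserves (\ref{SS}) and yields
$G_{\mu\nu}+\Lambda_c\,g_{\mu\nu}=0$. The Einstein tensor is central. Hence
this equation can hold with a nonzero {\it numerical} $\Lambda_c$ only if
$\lambda$ is central, that is, only if $M=1$. That excludes the family of
\cite{bmsv} for $q^2\neq1$, but includes all the theories of (D).

\section{Sources and torsion}

We next couple the theory to matter, with no restriction on its spin density.
As in \cite{bmsv}, we introduce three-forms $\theta_d$ and $\Sigma_{cd}$, in
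which we absorb the coupling constant, and write
\begin{equation}
\eps_{abcd}\;e^a\wedge{\cal R}^{bc}=\theta_d\;,\qquad
\eps_{abcd}\;{\cal T}^a\wedge e^b=\Sigma_{cd}\;.\label{src}
\end{equation}
For (\ref{old}) these are the equations of \cite{bmsv}, up to constant factors
in the components of the sources.

\result{E}{For every admissible pair, the fields (\ref{dress}) solve
(\ref{src}) if and only if $(e_0,\omega_0)$ solves the ordinary
Einstein--Cartan equations with the sources
\begin{equation}
\theta_0=D^{-1}\,\theta\,\lambda\,u\;,\qquad
\Sigma_0=D^{-1}\,\Sigma\,(u\ot u)\;.\label{src0}
\end{equation}
In particular $\theta_0$ and $\Sigma_0$ are then ordinary three-forms.}

Indeed, from (\ref{det}),
\[
\eps_{abcd}\,u^a_iu^b_ju^c_k=D\,(\eps_0)_{ijkl}\,(u^{-1})^l_d\;,\qquad
\eps_{abcd}\,u^a_iu^b_j=D\,(\eps_0)_{ijkl}\,\big[(u\ot u)^{-1}\big]^{kl}_{cd}\;.
\]
Using (\ref{curv}) and (\ref{Rup}), and removing the invertible factors,
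eqs.~(\ref{src}) become
\[
(\eps_0)_{ijkl}\;e_0^i\wedge{\cal R}_0^{jk}=(\theta_0)_l\;,\qquad
(\eps_0)_{ijkl}\;{\cal T}_0^i\wedge e_0^j=(\Sigma_0)_{kl}\;,
\]
as claimed.

The components of $\Sigma$ do in general fail to commute, as observed in
\cite{bmsv}. By (\ref{src0}), however, they are the components of an ordinary
spin density referred to the constant frame $u$. The torsion and curvature
tensors with space-time indices,
\[
e^{-1}{\cal T}=e_0^{-1}{\cal T}_0\;,\qquad
e^{-1}{\cal R}\,e=e_0^{-1}{\cal R}_0\,e_0\;,
\]
are numerical and do not depend on $(R,C)$. All the theories therefore describe
the same geometries, whether or not there is torsion.

\section{Hamiltonian formulation and quantization}

We finally construct the canonical formalism and quantize it. Self-duality
requires an orientation, and we call an admissible pair {\it oriented} if
$M'=M^2$. This holds for (\ref{old}), where $D$ is a multiple of $\chi^4$, and
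for all the theories of (D). By (\ref{lam}) and (\ref{Du}), $D\lambda^{-2}$ is
then central. We take the simple frame algebra $U$ of Step 4, and normalize
$\eps$ so that $D=\lambda^2$.

We need a rule for translating invariant tensors. For every $SO(\eta)$-invariant
map $t_0:W^{\ot n}\to W^{\ot n'}$ there is a numerical $t$ with
\begin{equation}
t\;u^{\ot n}=u^{\ot n'}\,\lambda^{(n-n')/2}\;t_0\;.\label{dict}
\end{equation}
For $t_0=P,\eta,\eta^{-1},\eps_0$ we have $t=R,C,\bar C,\eps$. The property is
preserved by sums and compositions. It is also preserved by tensor products,
since moving $\lambda$ past $u$ only produces numerical factors $M^{\pm1}$. By
the first fundamental theorem of invariant theory \cite{weyl}, these operations
yield every $t_0$.

In particular the projector on self-dual bivectors has a numerical counterpart,
with image $V_+\subset V\ot V$. The restriction $w$ of $(u\ot u)\lambda^{-1}$
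is an invertible matrix from the ordinary self-dual space $\CC^3$ to $V_+$.
Since $(M\ot M)w=\lambda w\lambda^{-1}$, the map $M\ot M$ preserves $V_+$.
Collecting the powers of $\lambda$ in (\ref{dict}), we find for every
$SO(3)$-invariant $t_0$ a numerical $t$ with
\begin{equation}
t\;w^{\ot n}=w^{\ot n'}\,t_0\;.\label{dictw}
\end{equation}
Let $R_+$, $k$, $\bar k$ and $c$ correspond in this way to the permutation, the
scalar product, its inverse and the vector product of $\CC^3$.

Following \cite{comm}, we write the gravitational constant as
$\kappa=\lambda\kappa_0$; in the theories of (D) it is a number. By (\ref{SS}),
$\kappa^{-1}{\cal S}=\kappa_0^{-1}{\cal S}_0$, and the same holds when $\omega$
is replaced by its self-dual part. The Legendre transform is therefore
Ashtekar's \cite{ash}. Let $A_\mu$ be the self-dual part of $\omega^{ab}_\mu$
on a space-like surface. Let $\Pi^\mu$ be the suitably normalized self-dual
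part of $\eps^{\mu\nu\rho}e^a_\nu e^b_\rho\,\kappa^{-1}$. Then $A=wA_0$ and
$\Pi=w\Pi_0$, where $A_0,\Pi_0$ are the ordinary canonical variables. With
$F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu+c(A_\mu\ot A_\nu)$, the
constraints are
\begin{align}
{\cal G}&=\partial_\mu\Pi^\mu+c(A_\mu\ot\Pi^\mu)=w\,{\cal G}_0\;,\nonumber\\
{\cal V}_\mu&=k(\Pi^\nu\ot F_{\mu\nu})=({\cal V}_0)_\mu\;,\label{con}\\
{\cal H}&=k\big(c(\Pi^\mu\ot\Pi^\nu)\ot F_{\mu\nu}\big)={\cal H}_0\;,\nonumber
\end{align}
where the last equalities follow from (\ref{dictw}). The Poisson bracket is the
ordinary one, with coefficients in $U$ kept in their order. It is thus
skewsymmetric only up to $R_+$, as found in \cite{bmsv}. By (\ref{con}) the
constraints are polynomial and first class, and their algebra is the ordinary
one.

To quantize, we smear $A$ and $\Pi$ with ordinary test functions. For a pair
$\psi$ of these let $X(\psi)$ be the sum of the two smeared fields, a vector in
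$V_+$. Let $\sigma(\psi,\psi')$ be the canonical antisymmetric pairing. The
space ${\cal D}$ of the $\psi$ is arbitrary. For a lattice or a mode cutoff it
may be finite dimensional. Dirac's rule, applied to the deformed bracket,
defines the algebra ${\cal W}$ generated by the components of the $X(\psi)$,
linear in $\psi$, with
\begin{equation}
X(\psi)\ot X(\psi')-R_+\,X(\psi')\ot X(\psi)
=i\hbar\,\sigma(\psi,\psi')\;\bar k\;.\label{ccr}
\end{equation}
Only numerical tensors enter this definition, and ${\cal W}$ is not assumed to
contain a frame. Let ${\cal W}_0$ be the ordinary algebra of canonical
commutation relations. Call an operator a {\it singlet} if it is invariant
under the constant gauge transformations $\delta X=c(\tau\ot X)$,
$\tau=w\tau_0$, extended by the Leibniz rule. All gauge invariant polynomials
are singlets. So are the regularized ${\cal V}_\mu$ and ${\cal H}$, in any
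covariant ordering.

\result{F}{For every oriented admissible pair and every ${\cal D}$, the
substitution $X\mapsto wX_0$ defines an injective homomorphism
$\Phi:{\cal W}\to U\ot{\cal W}_0$. It restricts to an isomorphism of the
algebra of singlets of ${\cal W}$ onto the algebra of singlets of
${\cal W}_0$.}

Multiply the ordinary commutation relations on the left by $w\ot w$. By
(\ref{dictw}) we obtain (\ref{ccr}) for $wX_0$, so $\Phi$ is well defined.

A homogeneous polynomial can be written $t\,X^{\ot n}$, with a coefficient
$t\in(V_+^*\ot{\cal D})^{\ot n}$. The group $S_n$ acts on the coefficients,
through $R_+$ on $V_+^*$ and by permutations on ${\cal D}$. By (\ref{ccr}), an
adjacent transposition changes the polynomial only by terms of lower degree. By
induction, every element of ${\cal W}$ has the form $O=\sum_nt_nX^{\ot n}$ with
symmetric $t_n$. Then
\begin{equation}
\Phi(O)=\sum_n\big(t_n\,w^{\ot n}\big)\,X_0^{\ot n}\;,\label{Phi}
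\end{equation}
and the coefficients $t_nw^{\ot n}$ are symmetric in the ordinary sense.
Symmetrically ordered monomials are linearly independent in ${\cal W}_0$, by
the Poincar\'e--Birkhoff--Witt theorem. So $\Phi(O)=0$ forces
$t_nw^{\ot n}=0$. As $w^{\ot n}$ is invertible, $O=0$, and $\Phi$ is injective.

Under $\Phi$ the variation $\delta X$ becomes the ordinary rotation of $X_0$ by
$\tau_0$, which preserves the symmetric ordering. Hence $O$ is a singlet if and
only if each $t_nw^{\ot n}$ is an $SO(3)$-invariant tensor with values in $U$.
Let $t$ be a component of $t_n$ along a basis of ${\cal D}^{\ot n}$. Let
$t_0^{(j)}$ be a basis of the invariant covectors on $(\CC^3)^{\ot n}$, and let
$t^{(j)}$ be their counterparts (\ref{dictw}). Invariance means that, for some
$b_j\in U$,
\[
t\,w^{\ot n}=\sum_jb_j\,t_0^{(j)}=\sum_jb_j\,t^{(j)}\,w^{\ot n}\;.
\]
Thus $t=\sum_jb_jt^{(j)}$. The $t^{(j)}$ are numerical and linearly
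independent, and $t$ is numerical, so the $b_j$ are numbers. Therefore
$\Phi(O)$ is an ordinary singlet, with no dependence on $U$. Conversely, by
(\ref{dictw}) every ordinary singlet has the form (\ref{Phi}). This proves (F).

At any value of the cutoff, then, the deformed and undeformed singlets have the
same commutators, ordering terms included, and the same representations. The
Gauss constraints differ by the invertible factor $w$. Since the isomorphism
holds for every ${\cal D}$, any divergence or anomaly of the singlets which
appears as the cutoff is removed is the same for all $(R,C)$. In particular it
does not depend on $q$.

\section{Concluding remarks}

We have characterized the constant exchange rules for which noncommuting
vierbeins give rise to Einstein's geometry. The one-parameter family of
\cite{bmsv} is a small part of the answer. Neither the ordinary Lorentz group
nor the number of components of the vierbein is fixed by general relativity,
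and a noncommuting metric is not a necessary feature of such descriptions. The
constant frame which produces this variety also explains why it is invisible,
both in the presence of torsion and in the invariant operators of the
canonically quantized theory.

Some questions are left open. Eqs.~(\ref{ad1})--(\ref{ad4}) are a criterion,
and we have listed all their solutions only in the case (C). We have not
studied whether the Hermitian frames of (D) can be represented on a Hilbert
space, which is not needed for the singlets. The result (F) concerns oriented
pairs and polynomials in the smeared canonical fields; we have not treated
quantization schemes based on other variables.

Our results also indicate where a quantum group could change classical gravity.
One of the properties I--IV, or the relations (\ref{om}), has to be given up,
for instance by allowing noncommuting Christoffel symbols or a noncommutative
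space-time.

\end{document}
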